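\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\Sc}{\mathbb{S}^1}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\tg}{\widetilde{g}}
\newcommand{\tnu}{\widetilde{\nu}}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[The increment of the fibered rotation number]
{A short proof of the increment formula\\ for the fibered rotation number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duarte, Gorodetski and Kleptsyn expressed the difference between the fibered
rotation numbers of two circle cocycles as an integral that involves an
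invariant measure of each cocycle. We obtain their formula from one
application of the Birkhoff Ergodic Theorem: a Birkhoff sum of the integrand
is exactly the gap between two orbits, measured with one of the invariant
measures. The same computation gives a direct proof of the version of the
formula for stationary measures of random dynamical systems.
\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

Poincar\'e's rotation number of a circle homeomorphism $f$ is the average
speed of the orbits of a lift $\tf:\R\to\R$. To compute this speed, one may
replace length by the lift $\tnu$ of any probability measure $\nu$ on the
circle, since the two differ by at most~$1$ on every interval. If $\nu$ is
invariant, all the steps of an orbit become equal, and one arrives at the
classical identity
\[
\rho(\tf)=\tnu\bigl([y,\tf(y))\bigr),
\]
written here for $\tf(y)\ge y$; e.g.\ see \cite{FG}.

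The rotation number of a cocycle of circle homeomorphisms, called the fibered
rotation number, goes back to Johnson and Moser \cite{JM} and Herman \cite{H};
for a measurable base see \cite{LL, RR}. Recently Duarte, Gorodetski and
Kleptsyn \cite[Theorem~2.3]{DGK} found an exact formula for its increment in a
one-parameter family, stated below as Theorem~\ref{t.main}. From it they
derived H\"older continuity of the rotation number for a class of random
circle diffeomorphisms, and of the integrated density of states for the
Anderson Model with an ergodic background.

Their proof \cite[Section~3]{DGK}, the only one known to us, treats the two
rotation numbers separately. It lifts conditional measures to probability
measures on the line, defines a signed shift between two such measures, and
builds from it the \emph{translation value} of a skew product relative to a
pair of measures. A limit lemma and a cocycle relation identify this value
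with the rotation number when either measure is invariant. The two cases are
then subtracted, and an averaging lemma brings the difference to the required
form.

The purpose of this note is to show that none of these steps is needed. Start
the two cocycles from the same point, and measure the gap between the two
orbits with the invariant measure of the second one. The second cocycle
preserves the gap accumulated so far, so at each step the gap changes exactly
by the integrand of the formula, evaluated along the first orbit. This is
identity \eqref{e.step} below, and the Birkhoff Ergodic Theorem does the rest.

Let us indicate what is borrowed. For a single map, summing the measures of
consecutive intervals along an orbit is classical, and appears as a model case
in \cite[Proposition~3.1]{DGK}. Two orbits with different parameters are
compared through an intermediate point in \cite[Section~2.3]{GK}, where the
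gap is measured by length and the outcome is an inequality. Closest to our
argument is the heuristic discussion of the i.i.d.\ case in
\cite[Section~4.2]{DGK}. There the gap is split into pieces by switching the
parameter in one map at a time, and the expected length of each piece is found
asymptotically from the contraction of long random compositions. Our
observation is that if the same pieces are measured with the invariant
measure, each of them is known exactly, over any base and with no contraction.

\subsection*{Plan of the paper}
Section~\ref{s.main} contains the notation and the two statements. The main
one, Theorem~\ref{t.main}, is proved in Section~\ref{s.proof}.
Section~\ref{s.random} treats random dynamical systems, and
Section~\ref{s.int} explains why our convention on integrability loses no
generality.

\section{Main results}\label{s.main}

Throughout, $T$ is an invertible ergodic measure preserving transformation of
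a probability space $(X,\mu)$, and $\Sc=\R/\Z$. For each $E$ in an interval
$J$, let
\[
F_E:X\times\Sc\to X\times\Sc,\qquad F_E(x,y)=(Tx,f_{E,x}(y)),
\]
be a skew product whose fiber maps are orientation-preserving homeomorphisms.
Their lifts $\tf_{E,x}:\R\to\R$ are fixed, and are measurable in~$x$. (In
\cite{DGK} they are also continuous in $E$; we will not use this.) We identify
functions on $\Sc$ with $1$-periodic functions on $\R$, and write
\[
\tf^{\,n}_{E,x}=\tf_{E,T^{n-1}x}\circ\dots\circ\tf_{E,Tx}\circ\tf_{E,x}.
\]
The \emph{fibered rotation number} is the real number $\rho(E)$ such that
\begin{equation}\label{e.rho}
\lim_{n\to\infty}\frac{\tf^{\,n}_{E,x}(y)-y}{n}=\rho(E)
\qquad\text{for $\mu$-a.e.\ $x$ and all $y\in\R$.}
\end{equation}
It exists whenever the lifts are \emph{integrable}, that is, the function
$x\mapsto\tf_{E,x}(0)$ belongs to $L^1(\mu)$; see \cite{LL}.

\subsection{The increment formula}

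Let $\nu_E$ be an $F_E$-invariant probability measure with marginal $\mu$ on
$X$, and let $\nu_{E,x}$ be its conditional measures on the fibers. Since $T$
is invertible, the conditional measure of $(F_E)_*\nu_E$ over $Tx$ is
$(f_{E,x})_*\nu_{E,x}$. Thus invariance means that
\begin{equation}\label{e.inv}
(f_{E,x})_*\nu_{E,x}=\nu_{E,Tx}\qquad\text{for $\mu$-a.e.\ $x$.}
\end{equation}

For a probability measure $\nu$ on $\Sc$, denote by $\tnu$ its $\Z$-periodic
lift to $\R$, and put
\begin{equation}\label{e.Phi}
\Phi_\nu(a,b)=\int_\R\bigl(\Ind_{[a,+\infty)}-\Ind_{[b,+\infty)}\bigr)\,d\tnu,
\qquad a,b\in\R.
\end{equation}
This equals $\tnu([a,b))$ if $a\le b$, and $-\tnu([b,a))$ otherwise.

\begin{theorem}[{\cite[Theorem~2.3]{DGK}}]\label{t.main}
Let $E_1,E_2\in J$, let $\nu_{E_1},\nu_{E_2}$ be arbitrary invariant measures
as above, and define a function on $X\times\Sc$ by
\[
\theta(x,y)=\Phi_{\nu_{E_2,Tx}}\bigl(\tf_{E_1,x}(y),\tf_{E_2,x}(y)\bigr).
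\]
Then
\begin{equation}\label{e.main}
\rho(E_2)-\rho(E_1)=\int_{X\times\Sc}\theta\,d\nu_{E_1}
\end{equation}
whenever both sides are defined, that is, the two rotation numbers exist and
$\theta\in L^1(\nu_{E_1})$. For integrable lifts this is always the case.
\end{theorem}

\begin{remark}
In \cite{DGK} it is tacitly understood that both sides of \eqref{e.main} are
defined; see Section~\ref{s.int}. As there, the measures may have atoms and
need not be ergodic, and no monotonicity in $E$ is assumed.
\end{remark}

\subsection{The formula for random dynamical systems}

Let $g_{E,\omega}$ be orientation-preserving circle homeomorphisms indexed by
the points $\omega$ of a probability space $(\Omega,\Prob)$, with measurable
lifts such that $\E|\tg_{E,\omega}(0)|<\infty$. Their i.i.d.\ compositions
form a skew product over the shift on $(\Omega^\Z,\Prob^\Z)$, with a fibered
rotation number $\rho(E)$.

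\begin{theorem}[{\cite[Theorem~2.4]{DGK}}]\label{t.iid}
Let $E_1,E_2\in J$, and let $\nu^+,\nu^-$ be probability measures on $\Sc$
such that $\nu^+=\E\,(g_{E_1,\omega})_*\nu^+$ and
$\nu^-=\E\,(g_{E_2,\omega}^{-1})_*\nu^-$. Then
\begin{equation}\label{e.iid}
\rho(E_2)-\rho(E_1)=\E\int_{\Sc}
\Phi_{\nu^-}\bigl(\tg_{E_1,\omega}(y),\tg_{E_2,\omega}(y)\bigr)\,d\nu^+(y).
\end{equation}
\end{theorem}

\section{Proof of the increment formula}\label{s.proof}

For any probability measure $\nu$ on $\Sc$, any lift $\tf$ of an
orientation-preserving circle homeomorphism $f$, and any $a,b,c\in\R$, we have
\begin{gather}
\Phi_\nu(a,b)=\Phi_\nu(a,c)+\Phi_\nu(c,b),\label{e.add}\\
\Phi_{f_*\nu}\bigl(\tf(a),\tf(b)\bigr)=\Phi_\nu(a,b),\label{e.push}\\
|\Phi_\nu(a,b)-(b-a)|\le 1.\label{e.length}
\end{gather}
Indeed, \eqref{e.add} is immediate from \eqref{e.Phi}. Identity \eqref{e.push}
holds because $\tf$ sends $\tnu$ to the lift of $f_*\nu$, and each ray
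$[t,+\infty)$ onto $[\tf(t),+\infty)$. Finally, every half-open interval of
length $1$ has $\tnu$-measure $1$, so both $\Phi_\nu(a,b)$ and $b-a$ lie
between $\lfloor b-a\rfloor$ and $\lfloor b-a\rfloor+1$, which gives
\eqref{e.length}.

\begin{proof}[Proof of Theorem~\ref{t.main}]
For $\mu$-a.e.\ $x$, relation \eqref{e.rho} holds for $E_1$ and $E_2$, and
\eqref{e.inv} holds for $E_2$ at all the points $T^nx$, $n\ge0$. Fix such an
$x$ and any $y\in\R$, and set
\[
a_n=\tf^{\,n}_{E_1,x}(y),\qquad b_n=\tf^{\,n}_{E_2,x}(y),\qquad
\Phi_n=\Phi_{\nu_{E_2,T^nx}}.
\]
Split the gap from $a_{n+1}$ to $b_{n+1}$ at the point
$c=\tf_{E_2,T^nx}(a_n)$, using \eqref{e.add}:
\begin{equation}\label{e.step}
\begin{split}
\Phi_{n+1}(a_{n+1},b_{n+1})&=\Phi_{n+1}(a_{n+1},c)+\Phi_{n+1}(c,b_{n+1})\\
&=\theta\bigl(F_{E_1}^n(x,y)\bigr)+\Phi_n(a_n,b_n).
\end{split}
\end{equation}
For the first summand this is the definition of $\theta$. For the second it
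follows from \eqref{e.inv} and \eqref{e.push}, as $c$ and $b_{n+1}$ are the
images of $a_n$ and $b_n$ under $\tf_{E_2,T^nx}$. Since $a_0=b_0$, summing
\eqref{e.step} and then applying \eqref{e.length} and \eqref{e.rho} gives
\begin{equation}\label{e.sum}
\frac1n\sum_{j=0}^{n-1}\theta\bigl(F_{E_1}^j(x,y)\bigr)
=\frac{\Phi_n(a_n,b_n)}{n}
=\frac{b_n-a_n+O(1)}{n}\longrightarrow\rho(E_2)-\rho(E_1).
\end{equation}
This holds $\nu_{E_1}$-almost everywhere, because $\nu_{E_1}$ has marginal
$\mu$. By the Birkhoff Ergodic Theorem \cite[Theorem~1.14]{W}, for any
invariant probability measure, ergodic or not, an integrable function and the
limit of its time averages have the same integral. This is \eqref{e.main}.

It remains to see that $\theta$ is integrable if the lifts are. For
$y\in[0,1)$ we have $\tf_{E,x}(y)-\tf_{E,x}(0)\in[0,1)$, so \eqref{e.length}
yields $|\theta(x,y)|\le|\tf_{E_2,x}(0)-\tf_{E_1,x}(0)|+2$.
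\end{proof}

\section{The increment formula for random dynamical systems}\label{s.random}

In \cite{DGK}, Theorem~\ref{t.iid} is reduced to Theorem~\ref{t.main} through
the correspondence between stationary measures and forward and backward Markov
invariant measures. One can bypass this correspondence by carrying out the
step \eqref{e.step} in expectation. The role of invariance is then played by
the well-known fact that the $\nu^-$-measure of the random images of an arc is
a martingale; see the proof of Theorem~2 in \cite{GGKV}, and the earlier
papers \cite{A, KN} on synchronization.

\begin{proof}[Proof of Theorem~\ref{t.iid}]
Write $\Phi=\Phi_{\nu^-}$, and let $R$ be the right hand side of
\eqref{e.iid}. By \eqref{e.push} and the stationarity of $\nu^-$, for all
$a,b\in\R$,
\begin{equation}\label{e.mart}
\E\,\Phi\bigl(\tg_{E_2,\omega}(a),\tg_{E_2,\omega}(b)\bigr)
=\E\,\Phi_{(g_{E_2,\omega}^{-1})_*\nu^-}(a,b)=\Phi(a,b).
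\end{equation}
Let $a_0=b_0\in[0,1)$ be a random point with law $\nu^+$, independent of the
i.i.d.\ sequence $(\omega_n)$, and set $a_{n+1}=\tg_{E_1,\omega_n}(a_n)$,
$b_{n+1}=\tg_{E_2,\omega_n}(b_n)$. Every lift satisfies
$|\tg(t)-t|\le|\tg(0)|+1$ for all $t$. Hence all the expectations below are
finite, and
\begin{equation}\label{e.ui}
\frac{|b_n-a_n|}{n}\le\frac1n\sum_{j=0}^{n-1}
\bigl(|\tg_{E_1,\omega_j}(0)|+|\tg_{E_2,\omega_j}(0)|+2\bigr).
\end{equation}
The point $a_n \bmod 1$ has law $\nu^+$, and $\omega_n$ is independent of
$(a_n,b_n)$. Splitting the gap at $c=\tg_{E_2,\omega_n}(a_n)$ and using
\eqref{e.mart}, we therefore get
\[
\E\,\Phi(a_{n+1},b_{n+1})=\E\,\Phi(a_{n+1},c)+\E\,\Phi(c,b_{n+1})
=R+\E\,\Phi(a_n,b_n).
\]
Thus $nR=\E\,\Phi(a_n,b_n)=\E(b_n-a_n)+O(1)$, by \eqref{e.length}. The
variables $(b_n-a_n)/n$ tend to $\rho(E_2)-\rho(E_1)$ almost surely, and are
uniformly integrable by \eqref{e.ui}. Dividing by $n$ and letting
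$n\to\infty$ gives \eqref{e.iid}.
\end{proof}

\section{Remarks on integrability}\label{s.int}

This section is not used in the proofs above. It shows that our integrability
assumptions exclude only the cases in which the formulas have no meaning.

\begin{remark}
Once $\rho(E_1)$ and $\rho(E_2)$ exist, the integral in \eqref{e.main} cannot
be equal to $\pm\infty$. Indeed, \eqref{e.sum} was obtained without any
integrability. If the negative part of $\theta$ is integrable, then
\eqref{e.sum} and the Birkhoff Ergodic Theorem give
$\int\min(\theta,M)\,d\nu_{E_1}\le\rho(E_2)-\rho(E_1)$ for every $M>0$, so
$\theta\in L^1(\nu_{E_1})$. If the positive part is integrable, apply the same
argument to $-\theta$.
\end{remark}

\begin{remark}
In the i.i.d.\ case, the condition $\E|\tg_{E,\omega}(0)|<\infty$ is necessary
for $\rho(E)$ to exist. Indeed, \eqref{e.rho} forces
$\tg_{E,\omega_n}(0)/n\to0$ almost surely, and the second Borel--Cantelli
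lemma then gives a finite first moment.
\end{remark}

Over a general base, the rotation numbers can exist while the integral in
\eqref{e.main} is undefined, so the proviso in Theorem~\ref{t.main} cannot be
dropped.

\begin{example}
Let $(k_i)_{i\in\Z}$ be i.i.d.\ positive integers that take the value $k$ with
probability proportional to $k^{-5/2}$; then $\E k_0<\infty$ and
$\E k_0^{3/2}=\infty$. Let $(X,\mu,T)$ be the tower of height $2k_0$ over the
corresponding Bernoulli shift. Put $\varphi=(-1)^j\sqrt{k_0}$ on the $j$-th
floor, and $\tf_{E,x}(y)=y+E\varphi(x)$. The sum of $\varphi$ over each
complete column is zero. Hence its $n$-th Birkhoff sum is bounded in absolute
value by $2\sqrt{k_0+\dots+k_n}$, which is $O(\sqrt n)$ almost surely, and
$\rho(E)=0$ for all $E$. On the other hand, for $\nu_E=\mu\times\Leb$ we have
$\theta=(E_2-E_1)\varphi$, and both the positive and the negative parts of
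$\varphi$ have infinite integral.
\end{example}

\end{document}
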